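\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\N}[1]{\left\lVert#1\right\rVert}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{A sharp Liouville theorem for the Lane--Emden equation on the Riemannian Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that on the Heisenberg group of dimension $2n+1$, with its standard Riemannian metric, the equation $-\Delta u=u^p$, $p>1$, has a positive solution if and only if $p>\frac{n+2}{n}$. As a consequence we obtain a priori bounds for subcritical equations on compact pseudohermitian manifolds which are uniform along the Riemannian approximation. The proof combines a new divergence identity with blow-up analysis.
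\end{abstract}

\section{Introduction}
A theorem of Gidas and Spruck \cite{GS} states that the Lane--Emden equation
\begin{equation}\label{LE}
 -\Delta u=u^p
\end{equation}
has no positive solution on $\R^d$ when $1<p<\frac{d+2}{d-2}$. This range is optimal, and the theorem is the basis of many a priori estimates for superlinear elliptic problems. Their proof, which rests on the Bochner formula, also covers complete manifolds with nonnegative Ricci curvature.

Much less is known when the Ricci curvature changes sign. If the volume of large balls grows like $r^Q$ with $Q>2$, there is no positive solution for $1<p\le\frac{Q}{Q-2}$, by a result of Grigor'yan and Sun \cite{GrS} which applies to supersolutions too. Between this exponent and the Sobolev exponent at infinity $\frac{Q+2}{Q-2}$, volume growth does not decide the question. On model manifolds the answer depends on finer properties of the metric, as shown by De Luca, Muratori and Soave \cite{DMS}. Homogeneity is not enough either, at least for graphs. On the lattice $\mathbf{Z}^d$, where Hua and Li \cite{HL} had found solutions for supercritical $p$, Garay and Novoa \cite{GN} recently proved that there are solutions for some subcritical $p$ as well.

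\vspace{3mm}

The simplest nonabelian nilpotent Lie group is the Heisenberg group $\H^n$. With its standard left-invariant metric it is, up to scale, a horosphere of complex hyperbolic space, and for $n=1$ it is Thurston's geometry Nil. Its dimension is $2n+1$, its volume grows like $r^Q$ with $Q=2n+2$, and its Laplace--Beltrami operator is
$$\Delta=\Delta_b+T^2,$$
where $\Delta_b$ is the sublaplacian and $T$ generates the center. The Ricci curvature is negative in all horizontal directions, so the argument of Gidas and Spruck does not apply. There are no reflections in hypersurfaces, so neither does the method of moving planes. To our knowledge the whole range $\frac{n+1}{n}<p\le\frac{n+2}{n}$ has remained open.

At large scales $\Delta$ is approximated by $\Delta_b$, for which the corresponding problem is now understood. Jerison and Lee \cite{JL} found a divergence identity with which they classified the finite energy solutions of $-\Delta_bu=u^{\frac{n+2}{n}}$. Ma and Ou \cite{MO} extended it to prove nonexistence for smaller exponents. The energy hypothesis was removed by Catino, Li, Monticelli and Roncoroni \cite{CLMR} for $n=1$, and by J.~Li \cite{L} and Li, Liu and Ma \cite{LLM} for $n\ge2$.

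These theorems describe solutions of \eqref{LE} at large scales, and the Euclidean theorem describes them at small scales. Neither says anything about the intermediate scale, at which there is no dilation invariance. We show that no solution can live there, and we determine the exact range of existence.

\begin{theorem}\label{Main}
 Let $n\ge1$ and $p>1$, and let $\Delta$ be the Laplace--Beltrami operator of $\H^n$. Then equation \eqref{LE} has a positive solution $u\in C^2(\H^n)$ if and only if
 $$p>p_*:=\frac{n+2}{n}=\frac{Q+2}{Q-2}.$$
\end{theorem}

No boundedness, decay, integrability or symmetry is assumed. The critical exponent belongs to the range of nonexistence, in contrast with what happens both on $\R^d$ and for $\Delta_b$. For $n=1$ all left-invariant metrics are homothetic, so the theorem holds for each of them, with $p_*=3$. For $n\ge2$ we treat only the standard metric.

The main new ingredient is a Riemannian extension of the Jerison--Lee identity, whose right-hand side is strictly positive wherever $du\ne0$. To integrate it without hypotheses at infinity we have to rule out large Jerison--Lee bubbles. For this we adapt the convexity argument with which J.~Li \cite{L} proved that bubbles are isolated (see also \cite{LS}). The final counting argument is close in spirit to the defect quantization of \cite{L}.

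\vspace{3mm}

Equation \eqref{LE} on $\H^n$ appears as a blow-up limit when a contact manifold is approximated by Riemannian ones. Let $M$ be a strictly pseudoconvex pseudohermitian manifold with sublaplacian $\Delta_b$ and Reeb field $T$. Extend the Levi metric by declaring $\e T$ to be a unit normal to the contact distribution. The resulting metric has Laplacian $\Delta_b+\e^2T^2$, and its Ricci curvature is not bounded below as $\e\to0$.

\begin{corollary}\label{Cor}
 Let $M$ be a closed strictly pseudoconvex pseudohermitian manifold of dimension $2n+1$, let $K\in C^\infty(M)$ and let $1<p<p_*$. Then there exists $C$ such that, for every $\e\in(0,1]$, every positive solution of
 $$-(\Delta_b+\e^2T^2)u+Ku=u^p$$
 satisfies $u\le C$.
\end{corollary}

\begin{remark}
 For fixed $\e$ such a bound holds for all $p<\frac{2n+3}{2n-1}$, but it is not uniform if $p_*<p<\frac{2n+3}{2n-1}$. Take $K=1$ and a least energy solution $u_\e$. A test function concentrated at scale $\e$ shows that the corresponding Sobolev quotient, computed with the contact volume, is $O(\e^{2n-2Q/(p+1)})$. Hence $\int_Mu_\e^{p+1}\to0$, while $\max u_\e\ge1$ by the maximum principle. By the uniform H\"older estimate recalled in Subsection \ref{Estimates}, the $u_\e$ cannot remain bounded.
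\end{remark}

\section{A review of analysis on the Heisenberg group}
We collect here the notation and the known results used in the proofs. Positive solutions of the equations below are smooth, and $c,C$ denote positive constants.

\subsection{The Heisenberg group}
Put $m=2n$ and let $J$ be the standard complex structure of $\R^m$, so that $J^\top=-J$ and $J^2=-I$. The group $\H^n$ is $\R^m\times\R$ with the law
$$(x,t)(x',t')=(x+x',\,t+t'+2Jx\cdot x').$$
The standard metric is the one for which the left-invariant fields
$$X_i=\partial_{x_i}+2(Jx)_i\partial_t\quad(1\le i\le m),\qquad T=\partial_t$$
are orthonormal. Its volume is the Lebesgue measure. We write $\nabla=(X_1,\ldots,X_m)$, $\div V=\sum_iX_iV_i$ and $\Delta_b=\div\nabla$. The field $T$ commutes with the $X_i$, and
\begin{equation}\label{Comm}
 [X_i,X_j]=-4J_{ij}T,\qquad \div(J\nabla u)=-2m\,Tu.
\end{equation}

The dilations $\delta_\lambda(x,t)=(\lambda x,\lambda^2t)$ are generated by $\Xi=x\cdot\partial_x+2t\partial_t$. This field has divergence $Q=m+2$, and $[X_i,\Xi]=X_i$, $[T,\Xi]=2T$. Accordingly we give weight $1$ to $X_i$ and weight $2$ to $T$. The Kor\'anyi norm $|(x,t)|=(|x|^4+t^2)^{1/4}$ defines a left-invariant distance $d$, whose balls we denote by $B_r(\xi)$, or $B_r$ if $\xi=0$. We fix a smooth function $\eta$, nonincreasing in $|\xi|$ and depending only on it, with $\eta=1$ on $B_1$ and $\eta=0$ outside $B_2$, and we put $\eta_r=\eta\circ\delta_{1/r}$.

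\begin{remark}\label{Scaling}
 For $\kappa\ge0$ let $\Delta_\kappa=\Delta_b+\kappa T^2$, and consider the equation
 \begin{equation}\label{LEk}
  -\Delta_\kappa u=u^p.
 \end{equation}
 If $u$ solves it, then $u^{\zeta,\lambda}(\xi)=\lambda^{\frac{2}{p-1}}u(\zeta\,\delta_\lambda\xi)$ solves it with $\kappa/\lambda^2$ in place of $\kappa$. In particular all positive values of $\kappa$ give equivalent problems.
\end{remark}

For $\kappa=0$ we have the following results.

\begin{theorem}[\cite{MO,CLMR,L,LLM}]\label{Class}
 If $1<p<p_*$, the equation $-\Delta_bu=u^p$ has no positive solution on $\H^n$. If $p=p_*$, its positive solutions are the functions $U^{\zeta,\lambda}$, where
 $$U(x,t)=m^n\left((1+|x|^2)^2+t^2\right)^{-n/2}.$$
\end{theorem}

Let $p=p_*$. The Cayley transform identifies $\H^n$ with $S^{2n+1}\setminus\{\infty\}$, and $d\mu=U^{p+1}d\xi$ with a multiple of the round measure. For $\psi\in C^\infty(S^{2n+1})$ one has
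$$-\Delta_b(U\psi)=U^p\,\mathcal{P}\psi,$$
where $\mathcal P$ acts on spherical harmonics of bidegree $(j,k)$ as multiplication by $(2j+n)(2k+n)/n^2$ (see \cite{FL}). Thus $\mathcal P1=1$, and $\mathcal K=\ker(\mathcal P-p)$ is spanned by the $Q$ coordinate functions. The derivatives of $U^{\zeta,\lambda}$ with respect to $(\zeta,\lambda)$ at $(0,1)$ form a basis of $U\mathcal K$. In particular $\mathcal K$ contains
\begin{equation}\label{Psi0}
 \psi_0=-\frac{\Xi U+nU}{nU}=\frac{|x|^4+t^2-1}{(1+|x|^2)^2+t^2},\qquad \psi_0(\infty)=1.
\end{equation}
The inverse of $\mathcal P-p$ on $\mathcal K^\perp$ is bounded on each Sobolev space of the round sphere, so for some $l$ it is bounded from $C^l$ to $C^2$. Finally, differentiating the Cayley transform gives
\begin{equation}\label{Cayley}
 |\nabla(U\psi)|+|T(U\psi)|\le \frac{C\N{\psi}_{C^2}}{(1+|\xi|)^{m+1}},\qquad |T^2(U\psi)|\le C\N{\psi}_{C^2}U^p.
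\end{equation}

\subsection{Uniform estimates}\label{Estimates}

\begin{lemma}\label{Local}
 Let $p>1$ and $0\le\kappa\le1$, and let $u$ solve \eqref{LEk} in $B_2$ with $0<u\le A$. Then each derivative of $\log u$ of positive order is bounded on $B_1$ by a constant independent of $u$ and $\kappa$. The same holds for positive solutions of $\Delta_\kappa u=0$.
\end{lemma}

\begin{proof}
 On $B_{3/2}\times(-1,1)$ the function $w(x,t,s)=u(x,t+\sqrt\kappa\,s)/u(0)$ solves
 $$-(\Delta_b+\partial_s^2)w=u(0)^{p-1}w^p.$$
 The operator is a fixed sublaplacian on the Carnot group $\H^n\times\R$, and the potential $(u(0)w)^{p-1}$ is at most $A^{p-1}$. The Harnack inequality \cite{CGL} bounds $w$ and $1/w$ on compact subsets. The interior estimates of \cite{F} and a bootstrap then bound all derivatives. The harmonic case is identical.
\end{proof}

We use the doubling lemma of Pol\'a\v cik, Quittner and Souplet \cite{PQS} in the following form, which is stated in Section 2 of \cite{L}.

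\begin{lemma}\label{Doubling}
 Let $\omega$ be a positive continuous function on a complete metric space. For every point $\xi$ and every $k>0$ there is a point $\zeta$ at distance at most $2k/\omega(\xi)$ from $\xi$ such that $\omega(\zeta)\ge\omega(\xi)$, and $\omega\le2\omega(\zeta)$ on the ball of center $\zeta$ and radius $k/\omega(\zeta)$.
\end{lemma}

By the Gaussian bounds for the heat kernel \cite{VSC}, the Green function $G$ of $\Delta$ with pole at the origin satisfies
\begin{equation}\label{Green}
 G(\xi)\ge c(1+|\xi|)^{-m}\ \text{ on }\H^n,\qquad G(\xi)\le C|\xi|^{-m}\ \text{ for }|\xi|\ge1.
\end{equation}

On a closed pseudohermitian manifold, the approximating metrics described in the Introduction satisfy the doubling and Poincar\'e inequalities uniformly in $\e$ (see \cite{CCR,CC}). Hence the scale-invariant interior H\"older estimate for $\Delta_b+\e^2T^2$, with bounded right-hand side, holds with exponent and constant independent of $\e\in(0,1]$. This fact is not needed for Theorem \ref{Main}.

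\section{A divergence identity}\label{SecId}
In this section $1<p\le p_*=1+\frac4m$, and $u$ is a positive solution of \eqref{LE} in an open subset of $\H^n$. Set
$$\varphi=\frac1m\log u,\qquad v=\nabla\varphi,\qquad\tau=T\varphi,\qquad f=\frac{u^{p-1}}{m^2},$$
$$P=|v|^2+\tau^2,\qquad R=P+f,\qquad \nu=\big(4-m(p-1)\big)f.$$
Then $0\le\nu\le4f$, and the equation reads
\begin{equation}\label{EqPhi}
 \Delta\varphi=-mR.
\end{equation}
We encode the second derivatives of $\varphi$ in the symmetric matrix
$$E_{ij}=\tfrac12(X_iX_j+X_jX_i)\varphi+R\,\delta_{ij}-2v_iv_j+2(Jv)_i(Jv)_j$$
and in the quantities
$$y=\nabla\tau-2\tau v,\qquad z=T\tau-2\tau^2.$$
We also use the abbreviations
$$g=y-RJv,\qquad a=Ev+\tau y,\qquad b=v\cdot y+\tau z.$$
Here $v,y,g,a$ take values in $\R^m$, and $z,b$ are scalars.

A pair $(V,V_0)$ stands for the vector field $\sum_iV_iX_i+V_0T$. We define
$$D(V,V_0)=\div V+TV_0+(2m-4)(v\cdot V+\tau V_0).$$
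With the weight $W=u^{2-4/m}$, the Riemannian divergence of $W\cdot(V,V_0)$ is $W\,D(V,V_0)$.

\begin{proposition}\label{Identity}
 Let $h=\frac32P^2+6Pf-f^2$ and
 \begin{align*}
  \mathcal V={}&R\,(a,b)+4\tau\,(EJv,\;y\cdot Jv)+6\tau\,(g,z)\\
  &+\tfrac{16}{3}\tau^3(Jv,1)+(0,\tau h)-6\tau^2f\,(v,\tau).
 \end{align*}
 Then $D\mathcal V=F$, where
 \begin{align*}
  F={}&R|E|^2+4\,Eg\cdot Jv+6|g|^2+2R|y|^2+2|a|^2+2b^2+6P\tau b\\
  &+(R+6)z^2+z\left(4\,y\cdot Jv+\tfrac52P^2+8Pf\right)+\left(4R+\tfrac83\right)\tau^4\\
  &+\tau^2\left[(m+3)P^2+(2m+8)Pf+(2m-4)f^2\right]\\
  &+\nu\left[(m-1)R|v|^2+(mR+2f+6m)\tau^2-a\cdot v-\tau b\right].
 \end{align*}
\end{proposition}

The proof is a direct computation, given in full in the appendix. The terms of lowest weight form an identity for $\Delta_b$ of the type found in \cite{JL,MO}. The remaining terms of $\mathcal V$ are chosen so that $F$ has a sign at every scale.

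\begin{proposition}\label{Positive}
 We have $F\ge0$, and $F>0$ wherever $du\ne0$.
\end{proposition}

\begin{proof}
 At a given point put
 $$\alpha=\frac{|v|^2}{R},\quad\beta=\frac{\tau^2}{R},\quad s=\alpha+\beta\in[0,1),\quad\lambda=4-\tfrac{11}{4}s,\quad\gamma=12s(1-s)+\tfrac12s^2.$$
 Completing squares we get
 \begin{align*}
  R|E|^2+4\,Eg\cdot Jv&\ge-4\alpha|g|^2,\\
  2|a|^2-\nu\,a\cdot v&\ge-\tfrac18\nu^2|v|^2,\\
  2b^2+(6P-\nu)\tau b&\ge-\tfrac92P^2\tau^2-\tfrac18\nu^2\tau^2.
 \end{align*}
 Since $\nu\le4R$, the loss $\frac18\nu^2P$ is absorbed by $\nu R\big((m-1)|v|^2+m\tau^2\big)$. Since $m\ge2$, the third line of $F$ is at least $\tau^2(5P^2+12Pf)$. Therefore
 \begin{equation}\label{Reduced}
  F\ge\mathcal A+2z\mathcal B+(R+6)z^2\ge\mathcal A-\frac{\mathcal B^2}{R+6},
 \end{equation}
 where
 \begin{align*}
  \mathcal A&=(6-4\alpha)|g|^2+2R|y|^2+(4\beta+\gamma)R^2\tau^2,\\
  \mathcal B&=2\,y\cdot Jv+\lambda RP=-\lambda\,g\cdot Jv+(\lambda+2)\,y\cdot Jv+\lambda R\tau^2.
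 \end{align*}
 If $s=0$ then $\mathcal B=0$ and $F\ge0$. Suppose that $s>0$. Then $\gamma>0$, and $\mathcal A>0$ because $y-g=RJv$. By the Cauchy--Schwarz inequality,
 \begin{equation}\label{CS}
  \mathcal B^2\le\left[R\lambda^2\left(\frac{\alpha}{6-4\alpha}+\frac{\beta}{4\beta+\gamma}\right)+\frac{\alpha(\lambda+2)^2}{2}\right]\mathcal A.
 \end{equation}
 The cubic $s(\lambda^2+4)=20s-22s^2+\frac{121}{16}s^3$ has critical points $\frac8{11}$ and $\frac{40}{33}$, so its maximum on $[0,1]$ is $\frac{64}{11}$. Hence
 \begin{equation}\label{First}
  \frac{\alpha(\lambda+2)^2}{2}\le s(\lambda^2+4)\le\frac{64}{11}<6.
 \end{equation}
 We claim that the coefficient of $R$ in \eqref{CS} is at most $1$. This means that
 $$\Phi=(6-4\alpha)(4\beta+\gamma)-\lambda^2(\alpha\gamma+6\beta)\ge0.$$
 Fix $s$ and write $\alpha=s-\beta$. Then $\Phi-16\beta^2$ is an affine function of $\beta\in[0,s]$. At $\beta=0$ it equals $\gamma\big(6-s(\lambda^2+4)\big)$, which is positive by \eqref{First}. At $\beta=s$ it equals
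 $$6(4s+\gamma-\lambda^2s)-16s^2=s^2\left(47-\tfrac{363}{8}s\right)>0.$$
 This proves the claim. So $\mathcal B^2\le(R+\frac{64}{11})\mathcal A$, and \eqref{Reduced} gives $F\ge\frac{2\mathcal A}{11(R+6)}>0$.
\end{proof}

\section{Blow-up analysis}
We first show that for $p\le p_*$ a solution of \eqref{LE} can concentrate neither at small nor at large scales. This will allow us to integrate the identity of Section \ref{SecId}. Then we construct solutions for $p>p_*$.

\begin{lemma}\label{Bounded}
 If $1<p\le p_*$, every positive solution of \eqref{LE} on $\H^n$ is bounded.
\end{lemma}

\begin{proof}
 Otherwise Lemma \ref{Doubling}, applied to $\omega=u^{(p-1)/2}$ and the Riemannian distance, gives points $\zeta_k$ with $\omega(\zeta_k)\to\infty$ and $\omega\le2\omega(\zeta_k)$ within distance $k/\omega(\zeta_k)$ of $\zeta_k$. Translate $\zeta_k$ to the origin, multiply the metric by $\omega(\zeta_k)^2$ and divide $u$ by $u(\zeta_k)$. By elliptic estimates a subsequence converges to a positive solution of \eqref{LE} on $\R^{2n+1}$. Since $p_*<\frac{2n+3}{2n-1}$, this contradicts \cite{GS}.
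\end{proof}

At the critical exponent the limit equation at large scales does have solutions. The next proposition, whose proof follows the method of \cite{L}, shows that they cannot occur as limits. The new point is that the term $\kappa T^2$ enters with the same sign as the convex remainder.

\begin{proposition}\label{NoBubble}
 Let $p=p_*$. There is no sequence of positive solutions of $-\Delta_{\kappa_k}u_k=u_k^p$ on $\H^n$ with $\kappa_k>0$, $\kappa_k\to0$ and $u_k\to U$ in $C^\infty_{\mathrm{loc}}$.
\end{proposition}

\begin{proof}
 We begin with estimates valid for every positive solution $u$ of \eqref{LEk} on $\H^n$ with $\kappa\le1$. Let $r\ge1$ and $p'=\frac{p}{p-1}$. Testing the equation with $\eta_r^{2p'}$ gives $\int u^p\eta_r^{2p'}\le Cr^{-2}\int u\,\eta_r^{2p'-2}$. By H\"older's inequality,
 \begin{equation}\label{Mass}
  \int_{B_r}u^p\le Cr^{n},\qquad\int_{B_r}u\le Cr^{n+2},
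 \end{equation}
 with $C=C(n)$. Summing over dyadic annuli,
 \begin{equation}\label{Tail}
  \int_{\H^n\setminus B_r}(u^pU+uU^p)\le Cr^{-n}.
 \end{equation}
 Now test the equation with $\eta_rU\psi$, where $\psi\in C^\infty(S^{2n+1})$. By \eqref{Cayley} and \eqref{Mass}, the terms containing derivatives of $\eta_r$ are $O(r^{-n})$. Put
 $$w=\frac uU-1,\qquad\mathcal R=(1+w)^p-1-pw\ge0.$$
 Letting $r\to\infty$ and using $\int\mathcal P\psi\,d\mu=\int\psi\,d\mu$, we obtain
 \begin{equation}\label{Weak}
  \int w\,(\mathcal P-p)\psi\,d\mu=\int\mathcal R\,\psi\,d\mu+\kappa\int u\,T^2(U\psi)\,d\xi.
 \end{equation}

 Suppose that a sequence as in the statement exists. Given a basis $\psi_1,\ldots,\psi_Q$ of $\mathcal K$, consider the maps
 $$(\zeta,\lambda)\mapsto\left(\int u_k^{\zeta,\lambda}\,U^p\psi_i\,d\xi\right)_{i=1}^Q.$$
 By \eqref{Tail} they converge, uniformly near $(0,1)$, to the corresponding map for $U$. The latter vanishes at $(0,1)$ and has invertible differential there. By the Brouwer degree, for large $k$ they have zeros $(\zeta_k,\lambda_k)\to(0,1)$. Replacing $u_k$ with $u_k^{\zeta_k,\lambda_k}$ preserves the hypotheses, so we may assume that
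 \begin{equation}\label{Orth}
  \int w_k\psi\,d\mu=0\qquad\text{for all }\psi\in\mathcal K.
 \end{equation}

 Let $\e_k=\kappa_k+\int\mathcal R_k\,d\mu$. This number is positive, and it is finite by \eqref{Tail}. By \eqref{Psi0} we can fix $\theta\in C_c^\infty(\H^n)$ with $0\le\theta\le1$ and $\theta=1$ on $\{\psi_0\le\frac12\}$. The functions $\theta w_k$ tend to zero in $C^\infty(S^{2n+1})$. Hence there are smooth $\phi_k\to0$ in $C^2(S^{2n+1})$ with $(\mathcal P-p)\phi_k-\theta w_k\in\mathcal K$. Using $\phi_k$ in \eqref{Weak}, together with \eqref{Orth}, \eqref{Cayley} and \eqref{Tail}, we find $\int\theta w_k^2\,d\mu=o(\e_k)$. On the support of $\theta$ we have $\mathcal R_k\le Cw_k^2$, so
 \begin{equation}\label{Remainder}
  \int\mathcal R_k\psi_0\,d\mu\ge\frac12\int\mathcal R_k\,d\mu-C\int\theta\,\mathcal R_k\,d\mu=\frac12\int\mathcal R_k\,d\mu-o(\e_k).
 \end{equation}
 On the other hand, by \eqref{Tail} and \eqref{Psi0},
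 \begin{align*}
  \int u_k\,T^2(U\psi_0)\,d\xi\to{}&\frac1n\int TU\;T(\Xi U+nU)\,d\xi\\
  ={}&\frac1n\left(-\frac Q2+2+n\right)\int(TU)^2d\xi=\frac1n\int(TU)^2d\xi>0.
 \end{align*}
 The left-hand side of \eqref{Weak} vanishes for $\psi=\psi_0$. With \eqref{Remainder} this gives $0\ge c\,\e_k-o(\e_k)$, which is impossible.
\end{proof}

\begin{proposition}\label{Decay}
 Let $1<p\le p_*$ and let $u$ be a positive solution of \eqref{LE} on $\H^n$. Then there is $\delta>0$ such that the set $A=\{u\ge\delta\}$ is nonempty and, with $\rho(\xi)=1+d(\xi,A)$,
 $$u^{\frac{p-1}{2}}\le C\rho^{-1},\qquad W|\mathcal V|\le C\rho^{-Q-1}.$$
\end{proposition}

\begin{proof}
 Let $\omega=u^{(p-1)/2}$ and $A_k=\{u\ge1/k\}$, with the convention $d(\xi,\emptyset)=\infty$. Suppose that for every integer $k\ge1$ there is $\xi_k$ with $\omega(\xi_k)\,d(\xi_k,A_k)>2k$. Lemma \ref{Doubling} gives $\zeta_k\notin A_k$ such that $\omega\le2/\lambda_k$ on $B_{k\lambda_k}(\zeta_k)$, where $\lambda_k=1/\omega(\zeta_k)\to\infty$. The functions $u^{\zeta_k,\lambda_k}$ solve \eqref{LEk} on $\H^n$ with $\kappa=\lambda_k^{-2}$. They equal $1$ at the origin and are uniformly bounded on $B_k$. By Lemma \ref{Local} a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a positive solution of $-\Delta_bu=u^p$. By Theorem \ref{Class}, $p=p_*$ and, after a fixed translation and dilation, the limit is $U$. This contradicts Proposition \ref{NoBubble}.

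 So $\omega\,d(\cdot,A_k)\le2k$ for some $k$. Take $\delta=1/k$. Then $A\ne\emptyset$, and the first estimate follows from Lemma \ref{Bounded}.

 Given $\xi$, let $\lambda=\max\{1,\rho(\xi)/4\}$. By the first estimate, $u^{\xi,\lambda}$ is bounded on $B_2$ independently of $\xi$. Lemma \ref{Local} shows that each left-invariant derivative of $\varphi$ of weight $j\ge1$ is $O(\rho^{-j})$. Thus
 $$v=O(\rho^{-1}),\qquad\tau,f,R,E=O(\rho^{-2}),\qquad y,g,a=O(\rho^{-3}),\qquad z,b=O(\rho^{-4}),$$
 and so $|\mathcal V|\le C\rho^{-5}$. Since $\frac2{p-1}\ge\frac m2$, we also have $W\le C\rho^{2-m}$. The second estimate follows because $m+3=Q+1$.
\end{proof}

\begin{proposition}\label{Existence}
 If $p>p_*$, then for every small $\delta>0$ equation \eqref{LE} has a positive solution on $\H^n$ with $\max u^{p-1}=\delta$.
\end{proposition}

\begin{proof}
 Since $p>p_*$, the number $n-\frac{Q}{p+1}$ is positive. Fix $\delta\in(0,1)$ with $\sqrt\delta<n-\frac Q{p+1}$, and an integer $q>m(p-1)$. For $r\ge1$ put $\chi=\eta_r^q$. Denoting by $\mathcal G$ the Green operator of $-\Delta$, consider the equation
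 \begin{equation}\label{Approx}
  u=\mathcal G\big(\chi\,(u^p+s)\big),\qquad s\ge0,
 \end{equation}
 in the cone of nonnegative continuous functions on $\overline B_{2r}$. The right-hand side is a compact map. A nonzero solution extends to a smooth positive function on $\H^n$. Put $S(u)=\max\chi u^{p-1}$.

 We first show that there is no nonzero solution with $s=0$ and $S(u)\le\delta$. Outside $B_{2r}$ such a solution is harmonic. By \eqref{Green} and Lemma \ref{Local} its derivatives of weight $j\ge0$ are $O(|\xi|^{-m-j})$, which justifies the following integrations by parts. All norms are in $L^2$. Let
 $$\mathcal E=\N{\nabla u}^2+\N{Tu}^2=\int\chi u^{p+1}>0.$$
 Multiplying the equation by $\Xi u$, as in the Pohozaev identity of \cite{GaL}, and using $\Xi\chi\le0$, we get
 $$-n\,\mathcal E+\N{Tu}^2=-\frac1{p+1}\int(Q\chi+\Xi\chi)\,u^{p+1}\ge-\frac{Q}{p+1}\,\mathcal E.$$
 Hence $\N{Tu}^2>\sqrt\delta\,\mathcal E$. On the other hand $\N{\nabla Tu}^2+\N{T^2u}^2=\int\Delta u\,T^2u$, so $\N{\nabla Tu}^2\le\N{\Delta u}^2\le\delta\,\mathcal E$. By \eqref{Comm},
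 $$2m\N{Tu}^2=\int J\nabla u\cdot\nabla Tu\le\sqrt\delta\,\mathcal E,$$
 a contradiction.

 Next we bound the nonzero solutions of \eqref{Approx} with $S(u)\le\delta$, with constants independent of $r$. We have $u(0)\le1$, and $u\ge s\,\mathcal G\chi\ge c\,sr^2$ on $\overline B_{2r}$ by \eqref{Green}. Therefore $s\le Cr^{-2}$ and $0\le-\Delta u\le Cu$. For $\xi\in\overline B_{2r}$ the Harnack inequality gives $u\ge c\,u(\xi)$ on $B_1(\xi)$. Comparison with the Green function with pole $\xi$ then gives $u(0)\ge c\,r^{-m}u(\xi)$. So
 \begin{equation}\label{Apriori}
  s\le Cr^{-2},\qquad u\le C_0r^m\ \text{ on }\overline B_{2r}.
 \end{equation}

 We now use the fixed point index in a cone, as in \cite{DLN}, on the relatively open set
 $$\mathcal O=\{u\ge0:\ S(u)<\delta,\ \max u<2C_0r^m\}.$$
 For $s=0$ the only solution in $\overline{\mathcal O}$ is $u=0$, and it has index $1$ because $p>1$. For large $s$ there is no solution in $\overline{\mathcal O}$. Hence for some $s\ge0$ there is a solution $u_r\in\partial\mathcal O$, and $S(u_r)=\delta$ by \eqref{Apriori}.

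 Let $\xi_r$ be a point where $\chi u_r^{p-1}=\delta$. By \eqref{Apriori},
 $$r\,\eta_r(\xi_r)\ge c\,r^{1-m(p-1)/q}\to\infty\qquad\text{as }r\to\infty.$$
 Since $\eta_r$ is $C/r$-Lipschitz, the functions $\chi_r(\xi)=\chi(\xi_r\xi)/\chi(\xi_r)$ tend to $1$ locally uniformly. The functions $w_r(\xi)=\chi(\xi_r)^{1/(p-1)}u_r(\xi_r\xi)$ satisfy
 $$-\Delta w_r=\chi_rw_r^p+O(r^{-2}),\qquad \chi_rw_r^{p-1}\le\delta=w_r(0)^{p-1}.$$
 By elliptic estimates a subsequence converges to a nonnegative solution of \eqref{LE} with $\max u^{p-1}=\delta$. It is positive by the strong maximum principle.
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{Main}]
 In view of Proposition \ref{Existence}, it remains to exclude a positive solution $u$ when $1<p\le p_*$. Let $A$ and $\rho$ be as in Proposition \ref{Decay}. After a translation, $0\in A$. Choose a maximal subset $\{\xi_i\}$ of $A$ which contains $0$ and whose points are at mutual distance at least $1$. Let $N(r)$ be the number of the $\xi_i$ in $B_r$. The balls $B_{1/2}(\xi_i)$ are disjoint, so
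 \begin{equation}\label{Poly}
  1\le N(r)\le Cr^Q\qquad\text{for }r\ge1.
 \end{equation}

 We claim that $\int_{B_{1/2}(\xi_i)}WF\ge c>0$ for all $i$. The translates $u(\xi_i\,\cdot)$ are uniformly bounded and at least $\delta$ at the origin. If the claim failed, Lemma \ref{Local} would produce a positive solution with $F=0$ on $B_{1/2}$. By Proposition \ref{Positive} it would be constant there, which \eqref{LE} forbids.

 Let $r\ge1$. By Propositions \ref{Identity}, \ref{Positive} and \ref{Decay} and the divergence theorem,
 $$c\,N(r/2)\le\int\eta_rWF=-\int W\,d\eta_r(\mathcal V)\le\frac Cr\int_{B_{2r}}\rho^{-Q-1}.$$
 For $\xi\in B_{2r}$, a nearest point of $A$ lies in $B_{4r}$, and it is within distance $1$ of some $\xi_i\in B_{5r}$. For this $i$ we have $1+d(\xi,\xi_i)\le2\rho(\xi)$. Since $(1+|\xi|)^{-Q-1}$ is integrable on $\H^n$, the last integral is at most $CN(5r)$.

 We conclude that $N(10r)\ge c\,rN(r)$ for all $r\ge1$. Iterating, $N$ grows faster than every power of $r$, against \eqref{Poly}.
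\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
 Suppose that there are solutions $u_k$, with parameters $\e_k$ and maximum points $x_k$, such that $\lambda_k=u_k(x_k)^{-(p-1)/2}\to0$. If $\e_k$ stays away from zero along a subsequence, rescaling by $\lambda_k$ produces a positive solution of \eqref{LE} on $\R^{2n+1}$, against \cite{GS}. So $r_k=\max\{\lambda_k,\e_k\}\to0$.

 Take Heisenberg coordinates centered at $x_k$ (see \cite{FS}) and put $w_k=r_k^{2/(p-1)}u_k\circ\delta_{r_k}$. Along a subsequence $\e_k/r_k$ converges. The coefficients of the rescaled operators $r_k^2(\Delta_b+\e_k^2T^2-K)$ then converge in $C^\infty_{\mathrm{loc}}(\H^n)$ to those of $\Delta_\kappa$ for some $\kappa\ge0$, with $\kappa>0$ exactly when $\lim\e_k/r_k>0$.

 If $\lambda_k/r_k\to0$ along a subsequence, then $r_k=\e_k$ and $\kappa>0$. The operators are uniformly elliptic near the origin, and a further Euclidean rescaling by $\lambda_k/r_k$ again contradicts \cite{GS}.

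 Otherwise the $w_k$ are uniformly bounded, and $w_k(0)\ge1$. They are locally equicontinuous by the uniform H\"older estimate of Subsection \ref{Estimates}, applied at scale $r_k$. A subsequence converges to a nonnegative, nonzero solution of \eqref{LEk} on $\H^n$, which is positive by the Harnack inequality. This contradicts Theorem \ref{Class} if $\kappa=0$, and Theorem \ref{Main}, through Remark \ref{Scaling}, if $\kappa>0$.
\end{proof}

\appendix
\section{Some computations in the left-invariant frame}
We prove Proposition \ref{Identity}, keeping the notation of Section \ref{SecId}. Put $\sigma=T\tau=z+2\tau^2$. From the definitions, \eqref{Comm} and \eqref{EqPhi} we have
\begin{equation}\label{Rules1}
 \begin{gathered}
  X_iv_j=E_{ij}-R\,\delta_{ij}+2v_iv_j-2(Jv)_i(Jv)_j-2\tau J_{ij},\\
  Tv=\nabla\tau=y+2\tau v,\qquad(\nabla f,Tf)=(4f-\nu)(v,\tau),\\
  \div v=-mR-\sigma,\qquad\operatorname{tr}E=-\sigma,\qquad\div(Jv)=-2m\tau.
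 \end{gathered}
\end{equation}
It follows that
\begin{equation}\label{Rules2}
 \begin{gathered}
  \nabla R=2a+2Rv-4\tau Jv-\nu v,\\
  TP=2b+4P\tau,\qquad TR=2b+4R\tau-\nu\tau.
 \end{gathered}
\end{equation}
For a symmetric matrix $H$ we write $(\div H)_j=\sum_iX_iH_{ij}$.

\begin{lemma}\label{Bianchi}
 The following identities hold:
 \begin{align*}
  \div y+Tz+(2m-4)b&=-6b-2mR\tau-4P\tau+m\nu\tau,\\
  \div E+Ty+(2m-4)a&=-4a+6Jg+2JEJv-4\tau^2v+(m-1)\nu v.
 \end{align*}
\end{lemma}

\begin{proof}
 Applying $T$ to \eqref{EqPhi} gives $\Delta\tau=-m\,TR$. Hence
 $$\div y+Tz=-m\,TR-2\nabla\tau\cdot v-2\tau\div v-4\tau\sigma,$$
 and the first identity follows from \eqref{Rules1} and \eqref{Rules2}.

 By \eqref{Comm}, $\Delta_bv=\nabla\div v+8J\nabla\tau$. Let $H_{ij}=X_iv_j+2\tau J_{ij}$ be the symmetrized horizontal Hessian of $\varphi$. Using \eqref{Rules1} we find
 \begin{align*}
  \div H&=-m\nabla R-\nabla\sigma+6Jy+12\tau Jv,\\
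  \div(v\otimes v)&=Ev-\big((m+1)R+\sigma-2|v|^2\big)v+2\tau Jv,\\
  \div(Jv\otimes Jv)&=JEJv+(R+2|v|^2)v-(2m+2)\tau Jv,\\
  Ty&=\nabla\sigma-2\sigma v-2\tau y-4\tau^2v.
 \end{align*}
 Since $E=H+RI-2v\otimes v+2Jv\otimes Jv$, this gives
 \begin{align*}
  \div E+Ty={}&-(m-1)\nabla R-2a+6Jy+2JEJv\\
  &+(2m+4)Rv-(4m-4)\tau Jv-4\tau^2v.
 \end{align*}
 The second identity follows from \eqref{Rules2} and $Jg=Jy+Rv$.
\end{proof}

\begin{lemma}\label{Blocks}
 We have
 \begin{align*}
  D(a,b)={}&|E|^2+2|y|^2+z^2+R\sigma-2\,a\cdot v-4\tau b-4\,EJv\cdot Jv-6\,g\cdot Jv\\
  &-4\tau^2(|v|^2+P)-2mR\tau^2+\nu\big((m-1)|v|^2+m\tau^2\big)
 \end{align*}
 and
 $$D(EJv,\;y\cdot Jv)=2\,a\cdot Jv-4\tau\,y\cdot Jv+6\,v\cdot y+2\tau\sigma.$$
\end{lemma}

\begin{proof}
 In $D(a,b)$, the terms in which the derivative falls on $v$ or $\tau$ add up to
 $$|E|^2+2|y|^2+z^2+R\sigma+2\,a\cdot v+2\tau b-2\,EJv\cdot Jv,$$
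 by \eqref{Rules1}. The other terms are $\tau$ times the first identity of Lemma \ref{Bianchi}, plus the scalar product of $v$ with the second.

 In $D(EJv,\,y\cdot Jv)$, the terms in which the derivative falls on $Jv$ add up to $4\,Ev\cdot Jv+2\tau\sigma+2\tau\,y\cdot Jv$. The other terms are the scalar product of $Jv$ with the second identity of Lemma \ref{Bianchi}, that is $-4\,a\cdot Jv+6\,v\cdot y+2\,Ev\cdot Jv$. It remains to substitute $Ev=a-\tau y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Identity}]
 The product rule, formulas \eqref{Rules1} and \eqref{Rules2} and the two lemmas above give
 \begin{align*}
  I_1=D\big(R(a,b)\big)={}&R\big(|E|^2+2|y|^2+z^2\big)+2|a|^2+2b^2+R^2\sigma\\
  &-4R\,EJv\cdot Jv-6R\,g\cdot Jv-4\tau\,a\cdot Jv\\
  &-4R\tau^2(|v|^2+P)-2mR^2\tau^2\\
  &+\nu\big[(m-1)R|v|^2+mR\tau^2-a\cdot v-\tau b\big],\\
  I_2=D\big(\tau(EJv,\,y\cdot Jv)\big)={}&Ey\cdot Jv+4\tau\,a\cdot Jv+(z-4\tau^2)\,y\cdot Jv\\
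  &+6\tau\,v\cdot y+2\tau^2\sigma,\\
  I_3=D\big(\tau(y,z)\big)={}&|y|^2+z^2-4\tau b-2mR\tau^2-4P\tau^2+m\nu\tau^2,\\
  I_4=D(\tau RJv,0)={}&R\,y\cdot Jv+2\tau\,a\cdot Jv-4\tau^2|v|^2-2mR\tau^2,\\
  I_5=D\big(\tau^3(Jv,1)\big)={}&3\tau^2(y\cdot Jv+z)+2\tau^4,\\
  I_6=D(0,\tau h)={}&hz+(6P+12f)\tau b+(2m+6)h\tau^2-\nu(6P-2f)\tau^2,\\
  I_7=D\big(\tau^2f(v,\tau)\big)={}&2f\tau b+f\big((m+4)P-mf\big)\tau^2-\nu P\tau^2.
 \end{align*}
 By definition,
 $$D\mathcal V=I_1+4I_2+6I_3-6I_4+\tfrac{16}3I_5+I_6-6I_7.$$
 In the sum of the first five terms, those containing $a\cdot Jv$, $mR\tau^2$, $\tau\,v\cdot y$, $\tau^2y\cdot Jv$ and $\tau^2z$ cancel, apart from the ones multiplied by $\nu$. Moreover
 $$Ey\cdot Jv-R\,EJv\cdot Jv=Eg\cdot Jv,\qquad|y|^2-R\,y\cdot Jv-R\,g\cdot Jv=|g|^2.$$
 So that sum equals
 \begin{align*}
  &R|E|^2+4\,Eg\cdot Jv+6|g|^2+2R|y|^2+2|a|^2+2b^2+(R+6)z^2\\
  &+z\,(4\,y\cdot Jv+R^2)+\left(4R+\tfrac83\right)\tau^4+\tau^2\big[(2-2m)R^2-8RP\big]\\
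  &+\nu\big[(m-1)R|v|^2+(mR+6m)\tau^2-a\cdot v-\tau b\big].
 \end{align*}
 The last two terms give
 $$I_6-6I_7=hz+6P\tau b+2\nu f\tau^2+\tau^2\big[(3m+9)P^2+(6m+12)Pf+(4m-6)f^2\big].$$
 Adding the two expressions and using $R=P+f$, we obtain $F$.
\end{proof}

\end{document}
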